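\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\operatorname{sc}}

\title[Lifting regular coverings of surfaces]
{Lifting regular coverings of surfaces to nilpotent and finite quotients of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen's problem asks whether every finite covering of a closed orientable
surface \(\Sigma_g\) lifts to an embedding in \(\Sigma_g\times\R^2\), or
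equivalently whether its monodromy lifts to the braid group \(B_n\).
We prove the nilpotent and finite forms of this statement for regular
coverings, with genus bounds independent of the degree and the deck group.
For \(g\ge7\) the monodromy lifts to \(B_n/\gamma_cP_n\) for every \(c\), and
for \(g\ge4\) it lifts modulo every finite-index normal subgroup of \(B_n\)
contained in the pure braid group \(P_n\). This includes coverings whose
monodromy kills no essential simple loop. The main tool is a cancellation
theorem for trivial handles, proved with the \(\Z[G]\)-valued intersection
form of the covering. The problem of lifting to \(B_n\) itself is not settled.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A finite covering of a space \(X\) is called polynomial if its total space
embeds in \(X\times\R^2\) compatibly with the projections to \(X\). Hansen
showed that an \(n\)-sheeted covering is polynomial exactly when its monodromy
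\(\pi_1X\to S_n\) lifts to the braid group \(B_n\) \cite{Hansen}. Over a graph
a lift always exists. Over a closed orientable surface there is one relation
to satisfy, and the lifting problem becomes a question about surfaces in a
four-manifold. It goes back to Petersen \cite{Petersen}; see Melikhov
\cite{Melikhov} for its relation to the lifting of generic maps.

\begin{question}\label{q:petersen}
Is every finite covering of a closed orientable surface polynomial?
\end{question}

Petersen gave a positive answer for regular coverings with solvable deck
group. Funar--Pagotto gave a positive answer when the genus of the base is
large in terms of the degree \cite{FunarPagotto}. Their proof uses the
classification of epimorphisms onto a finite group \(G\) by their Schur classes
in \(H_2(G)\). This classification holds after stabilization by work of
Livingston and Zimmermann \cite{Livingston,Zimmermann}, and in sufficiently
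large genus by work of Dunfield--Thurston \cite{DunfieldThurston}.

The classification fails in every fixed genus \(g\ge2\). Building on
Funar--Lochak \cite{FunarLochak}, Funar--Pagotto found infinitely many finite
simple quotients of \(\pi_1\Sigma_g\) whose kernels are characteristic and
contain no essential simple loop. They left open whether these homomorphisms
lift to braid groups.

To show that a covering is not polynomial, one would first look for an
obstruction in a quotient of \(B_n\). The quotients by the lower central series
of the pure braid group \(P_n\) record intersection numbers of sheets and
their higher-order analogues. Finite quotients give all the obstructions
visible in the profinite completion. We show that neither kind of quotient
obstructs a regular covering once the genus exceeds an absolute constant.

Write \(\gamma_1P=P\) and \(\gamma_{c+1}P=[P,\gamma_cP]\). Call the simple groups
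\[
 A_6,\quad A_7,\quad M_{22},\quad Fi_{22},\quad PSL_3(4),\quad PSU_4(3),\quad
 PSU_6(2),\quad {}^2E_6(2)
\]
\emph{exceptional}.

\begin{maintheorem}
Let \(\Sigma'\to\Sigma_g\) be a connected \(n\)-sheeted covering with monodromy
\(\varphi:\pi_1\Sigma_g\to S_n\). Suppose that it is regular or, more generally,
that it is a composite of coverings each of whose monodromy groups is
isomorphic to a simple or a symmetric group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(g\ge7\), then \(\varphi\) lifts to \(B_n/\gamma_cP_n\) for every \(c\ge1\).
\item If \(g\ge4\), then \(\varphi\) lifts to \(B_n/L\) for every finite-index
normal subgroup \(L\) of \(B_n\) contained in \(P_n\).
\end{enumerate}
If no exceptional group occurs among these monodromy groups, then
\textup{(i)} holds for \(g\ge5\) and \textup{(ii)} holds for \(g\ge2\).
\end{maintheorem}

Geometrically, (i) says that after an open disk is removed from \(\Sigma_g\),
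the covering embeds fibrewise with boundary the closure of a pure braid in
\(\gamma_cP_n\). The Milnor invariants of this braid vanish through length \(c\),
and \(c\) may be prescribed. The theorem applies to the characteristic
quotients above, in any permutation representation.

The theorem falls short of answering Question~\ref{q:petersen}. It does not
produce a lift to \(B_n\), and it does not cover arbitrary irregular coverings.
It does show that a regular counterexample of genus at least seven would be
invisible in all of these quotients.

We now describe the method. A monodromy homomorphism \(\varphi\) is compared
with a model \(\psi\) of genus at most four which has the same image \(G\) and
the same Schur class, and which lifts to the braid group. The two become
equivalent after adding trivial handles. The number of handles required is
not controlled, and in general they cannot be cancelled by a homeomorphism.
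For a lifting problem with nilpotent kernel, however, it suffices to cancel
them in the homology of the \(G\)-cover. This gives the following result, which
does not involve braids.

\begin{theorem}[Cancellation]\label{thm:cancellation}
Let \(G\) be a finite group, and let \(\varphi:\pi_1\Sigma_g\to G\) and
\(\psi:\pi_1\Sigma_h\to G\) be epimorphisms with the same Schur class, where
\(g\ge h+3\). Let \(E\to G\) be an epimorphism with nilpotent kernel. If \(\psi\)
lifts to \(E\), then \(\varphi\) lifts to \(E\).
\end{theorem}

The algebra in the proof follows the cancellation arguments for quadratic
modules of Bak \cite{Bak}, Magurn--van der Kallen--Vaserstein \cite{MKV} and
Hambleton--Kreck \cite{HambletonKreck}. We realize the required isometries by
homeomorphisms and then solve equations along the lower central series, in
the manner of Stallings \cite{Stallings}. For finite kernels, the comparison
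with the model is supplied by a counting formula of Turaev \cite{Turaev}.
The construction of the models depends on the classification of finite simple
groups.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:lifting} fixes notation, treats composite coverings and states
the stable classification. Section~\ref{sec:cancellation} proves
Theorem~\ref{thm:cancellation}. Section~\ref{sec:applications} constructs the
models, proves the Main Theorem and gives an application to free quotients.
Section~\ref{sec:questions} lists what remains open.

\section{The lifting problem}\label{sec:lifting}

\subsection{Composite coverings}

This subsection reduces the lifting problem for a composite covering to the
problems for its factors. It also recalls why abelian coverings are polynomial.

\begin{convention}
Base surfaces are closed, connected and oriented, and homeomorphisms preserve
orientations and basepoints. We write \([a,b]=aba^{-1}b^{-1}\). A homomorphism
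\(\pi_1\Sigma_g\to G\) is identified with the list of pairs \((a_i,b_i)\in G^2\)
to which it sends the standard generators.
\end{convention}

\begin{definition}
A homomorphism to \(S_n\) is \emph{polynomial} if it lifts to \(B_n\). It is
\emph{nilpotently polynomial}, respectively \emph{finitely polynomial}, if it
lifts to \(B_n/L\) for every normal subgroup \(L\) of \(B_n\) such that \(L\le P_n\)
and \(P_n/L\) is nilpotent, respectively finite. A covering has one of these
properties if its monodromy does.
\end{definition}

These properties do not depend on the numbering of the sheets.

\begin{lemma}\label{lem:composite}
Each of the three properties is preserved under composition of connected coverings.
\end{lemma}

\begin{proof}
Let \(\Sigma''\to\Sigma'\) and \(\Sigma'\to\Sigma\) have degrees \(m\) and \(k\). The
monodromy of the composite takes values in \(S_m\wr S_k\le S_{mk}\). Cabling
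defines a homomorphism
\[
 \kappa:B_m^k\rtimes B_k\longrightarrow B_{mk}
\]
over this inclusion, where \(B_k\) permutes the factors through \(S_k\).

Let \(L\le P_{mk}\) be normal in \(B_{mk}\), with \(P_{mk}/L\) nilpotent or finite,
or let \(L=1\). Let \(L'\le P_m\) consist of the braids which \(\kappa\) sends into
\(L\) from each of the \(k\) factors, and put \(L''=B_k\cap\kappa^{-1}(L)\). These
subgroups are normal in \(B_m\) and \(B_k\), and are of the same kind as \(L\).
The map \(\kappa\) descends to
\begin{equation}\label{eq:cable}
 (B_m/L')^k\rtimes(B_k/L'')\longrightarrow B_{mk}/L .
\end{equation}

A lift \(\pi_1\Sigma'\to B_m/L'\) induces a homomorphism
\(\pi_1\Sigma\to(B_m/L')\wr S_k\) which lifts the monodromy of the composite.
The source of \eqref{eq:cable} is the fibre product of \((B_m/L')\wr S_k\) and
\(B_k/L''\) over \(S_k\). The induced homomorphism and a lift
\(\pi_1\Sigma\to B_k/L''\) therefore define a homomorphism to this source.
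Its composite with \eqref{eq:cable} is the required lift.
\end{proof}

\begin{lemma}[Petersen]\label{lem:abelian}
A homomorphism \(\pi_1\Sigma_g\to S_n\) with abelian image is polynomial.
\end{lemma}

\begin{proof}
Lifts for different orbits can be placed side by side, so assume that the
action is transitive. The covering is then regular and is a composite of
cyclic coverings. By Lemma~\ref{lem:composite}, we may assume that the image is
generated by an \(n\)-cycle. Since \(H_1(\Sigma_g)\) is free abelian, the
homomorphism to \(\Z/n\) lifts to \(\Z\). Send \(1\in\Z\) to any braid inducing
the \(n\)-cycle.
\end{proof}

\subsection{Schur classes and stabilization}

We collect the two comparison results that will be used.

\begin{definition}
The \emph{Schur class} of \(\varphi:\pi_1\Sigma_g\to G\) is
\(\Sch(\varphi)=\varphi_*[\Sigma_g]\in H_2(G;\Z)\). The \emph{connected sum}
\(\varphi\#\psi\) is obtained by concatenating the lists of pairs. We write \(e^k\)
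for the trivial homomorphism of genus \(k\).
\end{definition}

Schur classes add under connected sum. If \(\varphi\) and \(\psi\) lift to an
extension of \(G\), so does \(\varphi\#\psi\).

\begin{theorem}[Livingston \cite{Livingston}, Zimmermann \cite{Zimmermann}]
\label{thm:stable}
Let \(\varphi,\varphi':\pi_1\Sigma_g\to G\) be epimorphisms with the same Schur
class. For some \(k\) there is a homeomorphism \(f\) of \(\Sigma_{g+k}\) with
\(\varphi\#e^k=(\varphi'\#e^k)\circ f_*\).
\end{theorem}

The theorem is often stated up to conjugation in \(G\). For epimorphisms, a
conjugation can be absorbed into \(f\) by pushing the basepoint.

\begin{theorem}[Turaev \cite{Turaev}]\label{thm:turaev}
Let \(E\to G\) be an epimorphism with finite kernel \(N\), and let
\(\varphi:\pi_1\Sigma_g\to G\) be an epimorphism with \(g\ge1\). The number of
lifts of \(\varphi\) to \(E\) is
\[
 |N|\sum_\chi\left(\frac{|N|}{\chi(1)}\right)^{2g-2}
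 \langle\zeta_\chi,\Sch(\varphi)\rangle .
\]
Here \(\chi\) ranges over the \(G\)-invariant irreducible characters of \(N\), and
\(\zeta_\chi\in H^2(G;\mathbb C^*)\) depends only on \(\chi\) and the extension.
\end{theorem}

In particular, for a given extension with finite kernel, the existence of a
lift of an epimorphism depends only on its genus and its Schur class.

\section{Cancellation of trivial handles}\label{sec:cancellation}

This section proves Theorem~\ref{thm:cancellation}. We realize a supply of
isometries of the equivariant intersection form by homeomorphisms. We use them
to put one system of trivial handles in triangular position with respect to
another, and then solve the resulting equations in the nilpotent kernel.

\subsection{The equivariant intersection form}

Let \(\psi:\pi_1\Sigma_h\to G\) be an epimorphism onto a finite group. Put
\[
 \Sigma=\Sigma_{h+m},\qquad \theta=\psi\#e^m,\qquad K=\ker\theta,\qquad
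 \Lambda=\Z[G].
\]
Give \(\Lambda\) the involution \(\bar a=a^{-1}\) for \(a\in G\). The first homology
\(H=K/[K,K]\) of the \(G\)-cover of \(\Sigma\) is a left \(\Lambda\)-module. Its
intersection form is
\[
 \lambda(x,y)=\sum_{a\in G}(x\cdot ay)\,a\in\Lambda .
\]
For \(a,b\in\Lambda\) it satisfies
\[
 \lambda(ax,by)=a\lambda(x,y)\bar b,\qquad
 \lambda(y,x)=-\overline{\lambda(x,y)} .
\]

Let \(\alpha_j,\beta_j\) be the standard generators of the \(j\)-th trivial handle.
We use the same symbols for their classes in \(H\). The cover of \(\Sigma\) is
obtained from the connected cover of \(\Sigma_h\) by adding \(m|G|\) handles, so
there is an orthogonal decomposition
\[
 H=H_0\oplus H_1\oplus\cdots\oplus H_m,\qquad
 H_j=\Lambda\alpha_j\oplus\Lambda\beta_j\quad(j\ge1).
\]
Here \(H_0\) is generated by the classes of elements of \(K\) supported in the
\(\Sigma_h\)-summand. With suitable orientations, \(\lambda(\alpha_j,\beta_j)=1\) and
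\(\lambda(\alpha_j,\alpha_j)=\lambda(\beta_j,\beta_j)=0\). We write elements of \(H\) as
\[
 x=x_0+\sum_{j=1}^m(u_j\alpha_j+v_j\beta_j),\qquad x_0\in H_0 .
\]

\begin{definition}
An isometry of \(H\) is \emph{geometric} if it is induced by a homeomorphism \(f\)
of \(\Sigma\) with \(\theta\circ f_*=\theta\).
\end{definition}

\begin{lemma}[Geometric isometries]\label{lem:moves}
The following isometries are geometric. Coordinates which are not displayed
are unchanged.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item For \(i\ne j\) and \(b\in\Lambda\):
\(u_i\mapsto u_i+u_jb\) and \(v_j\mapsto v_j-v_i\bar b\).
\item For \(i\ne j\) and \(b\in\Lambda\):
\(u_i\mapsto u_i+v_jb\) and \(u_j\mapsto u_j+v_i\bar b\).
\item For \(w\in H_j^\perp\), writing \(x'\) for the component of \(x\) in \(H_j^\perp\):
\[
 x'\mapsto x'+u_jw,\qquad v_j\mapsto v_j+u_jd+\lambda(x',w),
\]
for some \(d\in\Lambda\) independent of \(x\).
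\item For \(w\in H_j^\perp\), with \(x'\) as in \textup{(M3)}:
\[
 x'\mapsto x'+v_jw,\qquad u_j\mapsto u_j+v_jd-\lambda(x',w),
\]
for some \(d\in\Lambda\) independent of \(x\).
\end{enumerate}
\end{lemma}

\begin{proof}
Homeomorphisms supported in the union of the trivial handles preserve \(\theta\).
They realize \(\operatorname{Sp}_{2m}(\Z)\) on the coordinates \(u_j,v_j\), and hence
realize (M1) and (M2) for \(b=1\).

Next, push the \(i\)-th handle along a loop in the \(\Sigma_h\)-summand whose image
under \(\psi\) is a given \(a\in G\). This conjugates \(\alpha_i\) and \(\beta_i\). It
changes the other generators only by inserting conjugates of
\([\alpha_i,\beta_i]^{\pm1}\), which lie in \([K,K]\). It therefore preserves
\(\theta\). For a suitable direction of the push, it sends \(\alpha_i,\beta_i\) to
\(a\alpha_i,a\beta_i\) and fixes \(H_i^\perp\). Conjugating by these maps gives (M1)
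and (M2) for all \(b\in G\). Both families are additive in \(b\), so we obtain them
for all \(b\in\Lambda\).

For (M3), represent \(w\) by a loop in the complement of the \(j\)-th handle which
belongs to \(K\). This is possible because the cover of that complement is
connected. Cut \(\Sigma\) along \(\beta_j\), push one of the two resulting boundary
circles along the loop, and reglue. The homeomorphism multiplies \(\alpha_j\) by
the loop, and otherwise inserts only conjugates of \(\beta_j^{\pm1}\). It thus
preserves \(\theta\). For a suitable direction of the push, it acts on \(H\) by
\[
 \beta_j\mapsto\beta_j,\qquad
 \alpha_j\mapsto\alpha_j+w+d\beta_j,\qquad
 x'\mapsto x'+t(x')\beta_j\quad(x'\in H_j^\perp).
\]
The images of \(\alpha_j\) and \(x'\) are orthogonal, so
\(\lambda(w,x')+\overline{t(x')}=0\). Hence \(t(x')=\lambda(x',w)\), which is (M3).

Exchanging the roles of \(\alpha_j\) and \(\beta_j\) gives (M4). The sign changes
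because \(\lambda(\beta_j,\alpha_j)=-1\).
\end{proof}

\subsection{Triangular position}

We use the following case of the absolute stable rank theorem. It is stated
in \cite{MKV} for left ideals, and the involution gives the version for right
ideals.

\begin{theorem}[Magurn--van der Kallen--Vaserstein \cite{MKV}]\label{thm:asr}
Let \(G\) be finite and let \(a_1,a_2,b\in\Z[G]\). There exist \(t_1,t_2\in\Z[G]\)
such that every maximal right ideal containing \(a_1+bt_1\) and \(a_2+bt_2\)
contains \(b\).
\end{theorem}

We call the replacement of \((a_1,a_2)\) by \((a_1+bt_1,a_2+bt_2)\)
\emph{absorbing} \(b\). A maximal right ideal containing the new pair contains
\(b\) and the old pair. Several elements can therefore be absorbed in succession.

A row of elements of \(\Lambda\) is \emph{unimodular} if its entries generate
\(\Lambda\) as a right ideal. Theorem~\ref{thm:asr} implies that \(\Lambda\) has stable
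rank at most two. Consequently, elementary operations carry every unimodular
row of length at least three to \((1,0,\ldots,0)\) \cite{Bass}.

\begin{lemma}\label{lem:one-vector}
Let \(1\le i\le m-3\) and put \(H'=H_0\oplus H_i\oplus\cdots\oplus H_m\). Suppose
that \(x,y\in H'\) satisfy \(\lambda(x,y)=1\). There is a geometric isometry which
fixes \(H_1,\ldots,H_{i-1}\) pointwise and sends \(x\) to \(\alpha_i+v\beta_i\) for some
\(v\in\Lambda\).
\end{lemma}

\begin{proof}
We use only the moves of Lemma~\ref{lem:moves} with indices at least \(i\) and with
\(w\in H'\). These fix the earlier summands. After renumbering, we may assume
that \(i=1\) and \(m\ge4\).

\emph{Step 1: the row of all \(u_j\) and \(v_j\) can be made unimodular.}
Put \(b=\lambda(x_0,y_0)\). Since \(\lambda(x,y)=1\), the element \(b\) together with the
\(u_j\) and \(v_j\) generates \(\Lambda\) as a right ideal. Choose \(t_1,t_2\) absorbing
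\(b\) into \((u_1,u_2)\). Apply (M4) with \(j=1\) and \(w=-\bar t_1y_0\), and then with
\(j=2\) and \(w=-\bar t_2y_0\).

The \(v_j\) are unchanged, as are the \(u_j\) with \(j\ge3\). Modulo the right ideal
generated by \(v_1\) and \(v_2\), the new values of \(u_1,u_2\) are \(u_1+bt_1\) and
\(u_2+bt_2\). A maximal right ideal containing all the new \(u_j,v_j\) would thus
contain \(b\) and all the old \(u_j,v_j\). This is impossible.

\emph{Step 2: the row \((u_1,\ldots,u_m)\) can be made unimodular.}
The moves (M1) and (M2) preserve the right ideal generated by all the \(u_j\)
and \(v_j\). Use (M1) to absorb \(v_3,\ldots,v_m\) into \((v_1,v_2)\). Afterwards, every
maximal right ideal containing \(v_1\) and \(v_2\) contains every \(v_j\).

Now use (M2) to absorb \(v_1\) and \(v_2\) into \((u_3,u_4)\).These moves leave every \(v_j\) unchanged. Their only further effect is to change
\(u_1\) and \(u_2\). A maximal right ideal containing the new \(u_j\) contains \(v_1\)
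and \(v_2\), and hence every \(v_j\). By Step 1 there is no such ideal.

\emph{Step 3.}
The moves (M1) perform all elementary operations on \((u_1,\ldots,u_m)\). We may
therefore assume that \(u_1=1\). Let \(x'\) be the component of \(x\) in \(H_1^\perp\).
The move (M3) with \(j=1\) and \(w=-x'\) sends \(x\) to \(\alpha_1+v\beta_1\) for some \(v\).
\end{proof}

\begin{proposition}\label{prop:triangular}
Let \(m\ge k+3\), and let \(r_1,s_1,\ldots,r_k,s_k\in H\) satisfy
\[
 \lambda(r_i,r_l)=0,\qquad \lambda(r_i,s_l)=\delta_{il}
\]
for all \(i,l\). After applying a geometric isometry, each \(r_i\) lies in
\(H_1\oplus\cdots\oplus H_i\) and has \(\alpha_i\)-coordinate \(1\).
\end{proposition}

\begin{proof}
Suppose that the conclusion holds for \(r_1,\ldots,r_{i-1}\). Put
\[
 P=H_1\oplus\cdots\oplus H_{i-1},\qquad R=\Lambda r_1+\cdots+\Lambda r_{i-1}\subset P .
\]
The \(\alpha\)-coordinates of \(r_1,\ldots,r_{i-1}\) form a unitriangular matrix, so
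\(P=R\oplus\Lambda\beta_1\oplus\cdots\oplus\Lambda\beta_{i-1}\). The matrix
\((\lambda(\beta_j,r_l))_{j,l<i}\) is triangular with diagonal entries \(-1\). Since
\(R\) is isotropic, it follows that an element of \(P\) orthogonal to \(R\) belongs
to \(R\).

Write \(r_i=p+x\), where \(p\in P\) and \(x\in P^\perp\). Both \(r_i\) and \(x\) are
orthogonal to \(R\), so \(p\in R\). Hence \(\lambda(p,s_i)=0\) and \(\lambda(x,s_i)=1\).
We may replace \(s_i\) in the last equation by its component in \(P^\perp\).
Lemma~\ref{lem:one-vector} applies because \(i\le k\le m-3\). It gives a geometric
isometry which fixes \(P\) pointwise and sends \(r_i\) to \(p+\alpha_i+v\beta_i\).
This completes the induction.
\end{proof}

\subsection{Solving the equations}

\begin{proof}[Proof of Theorem~\ref{thm:cancellation}]
Let \(N\) be the kernel of \(E\to G\), and fix a lift \(\widetilde\psi\) of \(\psi\).
Apply Theorem~\ref{thm:stable} to \(\varphi\) and \(\psi\#e^{g-h}\). For some \(k\), it
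identifies \(\varphi\#e^k\) with
\[
 \theta=\psi\#e^m,\qquad m=g-h+k\ge k+3,
\]
on a single surface \(\Sigma\).

Let \(r_i,s_i\in K\) be the standard generators of the \(k\) trivial handles of
\(\varphi\#e^k\). Their classes satisfy the hypotheses of
Proposition~\ref{prop:triangular}. We may change the identification by any
homeomorphism preserving \(\theta\). We may therefore assume that the
\(\alpha_j\)-coordinates \(u_{ij}\) of the classes \([r_i]\) satisfy
\begin{equation}\label{eq:triangular}
 u_{ii}=1,\qquad u_{ij}=0\quad(j>i).
\end{equation}

For \(y=(y_1,\ldots,y_m)\in N^m\), define a lift \(\rho_y:\pi_1\Sigma\to E\) of \(\theta\)
as follows. On the \(\Sigma_h\)-summand it agrees with \(\widetilde\psi\), and
\[
 \rho_y(\alpha_j)=y_j,\qquad \rho_y(\beta_j)=1 .
\]
We prove by induction on \(c\) that there is a \(y\) with \(\rho_y(r_i)\in\gamma_cN\)
for all \(i\). For \(c=1\), any \(y\) will do.

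Suppose that \(y\) has been found for \(c\). Conjugation makes
\(W=\gamma_cN/\gamma_{c+1}N\) a \(\Lambda\)-module, which we write additively. Choose
\(z_j\in\gamma_cN\) and put \(y'_j=z_jy_j\). The formula
\[
 \delta(a)=\rho_{y'}(a)\rho_y(a)^{-1}\bmod\gamma_{c+1}N
\]
defines a crossed homomorphism \(\pi_1\Sigma\to W\). Its restriction to \(K\) induces
a \(\Lambda\)-linear map \(H\to W\). This map vanishes on \(H_0\) and on each \(\beta_j\),
and it sends \(\alpha_j\) to \([z_j]\). Consequently
\[
 [\rho_{y'}(r_i)]=[\rho_y(r_i)]+\sum_ju_{ij}[z_j]\qquad\text{in }W .
\]
By \eqref{eq:triangular}, we can choose \(z_1,\ldots,z_k\) successively so that
all the right-hand sides vanish. This proves the induction step.

Since \(N\) is nilpotent, we obtain \(y\) with \(\rho_y(r_i)=1\) for every \(i\).
Then \(\rho_y([r_i,s_i])=1\) for every \(i\). The values of \(\rho_y\) on the standard
generators of the \(\Sigma_g\)-summand therefore satisfy the surface relation.
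They define a lift of \(\varphi\) to \(E\).
\end{proof}

\section{Applications}\label{sec:applications}

We now construct polynomial models of small genus and compare an arbitrary
monodromy homomorphism with them.

\subsection{Models of genus at most four}

A \emph{torus class} in \(H_2(G)\) is the Schur class of a homomorphism of genus
one, that is, of a commuting pair \((a,b)\). Every integer multiple of a torus
class is a torus class, as one sees by replacing \(a\) by a power.

We use three results about a nonabelian finite simple group \(G\). Identify
\(H_2(G)\) with the centre of the universal central extension \(\widetilde G\).
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Blau \cite{Blau}: for \(z\in H_2(G)\) there is a conjugacy class \(C\) of
\(\widetilde G\) with \(Cz=C\), except possibly in two cases. In the first, \(G\) is
exceptional and \(z\) has order \(6\) or \(12\). In the second, \(G=PSL_3(4)\) and \(z\)
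has order \(2\) or \(4\).
\item Kunyavski\u\i\ \cite{Kunyavskii}: the Bogomolov multiplier of \(G\) is trivial.
Equivalently, torus classes generate \(H_2(G)\).
\item Guralnick--Kantor \cite{GuralnickKantor}: every nonidentity element of \(G\)
belongs to a generating pair.
\end{enumerate}

\begin{proposition}\label{prop:model}
Let \(G\) be a nonabelian finite simple group or a finite symmetric group, and
let \(z\in H_2(G)\). Put \(h=4\) if \(G\) is exceptional, and \(h=2\) otherwise. There
is an epimorphism \(\psi:\pi_1\Sigma_h\to G\) with Schur class \(z\) whose composite
with every homomorphism \(G\to S_n\) is polynomial.
\end{proposition}

\begin{proof}
A homomorphism of genus one has abelian image. By Lemma~\ref{lem:abelian}, it
suffices to construct \(\psi\) as a connected sum of at most \(h\) commuting pairs.
Any unused handles can be taken to be trivial.

The group \(G\) is generated by two elements \(a,b\). If \(z=0\), take \((a,1)\#(b,1)\).

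Let \(G=S_r\) and \(z\ne0\). Then \(r\ge4\), the group \(H_2(G)\) has order two, and \(z\)
is the class of the pair \(((1\,2),(3\,4))\). Take the connected sum of this pair
with \(((1\,2\cdots r),1)\).

Now let \(G\) be nonabelian simple and \(z\ne0\). If \(Cz=C\) for a conjugacy class
\(C\) of \(\widetilde G\), then \(z\) is a commutator in \(\widetilde G\). The two entries of
the commutator have commuting images in \(G\), so \(z\) is a torus class. By (S1),
this covers all groups which are not exceptional.

In the remaining cases the order of \(z\) divides \(12\). Write \(z=z_2+z_3\) for
its primary decomposition. By (S1), \(z_3\) is a torus class, and so is \(z_2\)
unless \(G=PSL_3(4)\). For that group, the \(2\)-primary part of \(H_2(G)\) is
\(\Z/4\oplus\Z/4\). The \(2\)-primary part of a torus class is a multiple of it, so
by (S2) this subgroup is generated by torus classes. Two of them already
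generate it. Hence \(z_2\) is a sum of two torus classes.

In every case, \(z\) is the class of a connected sum of at most \(h-1\) commuting
pairs. Since \(z\ne0\), some entry \(a\) of one of these pairs is not the identity.
By (S3), choose \(b\) with \(\langle a,b\rangle=G\). Adding the pair \((b,1)\) makes the
homomorphism surjective and leaves its Schur class unchanged.
\end{proof}

\subsection{Regular coverings}

\begin{proof}[Proof of the Main Theorem]
A composition series of the deck group expresses a regular covering as a
composite of regular coverings with simple deck groups. The intermediate
surfaces have genus at least \(g\). By Lemma~\ref{lem:composite}, it is enough to
treat a single covering whose monodromy group \(G\le S_n\) is simple or
symmetric. If \(G\) is abelian, Lemma~\ref{lem:abelian} applies.

Otherwise, regard \(\varphi\) as an epimorphism onto \(G\). Let \(h\) and \(\psi\) be
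given by Proposition~\ref{prop:model} for the class \(\Sch(\varphi)\), and let
\(B_G\) be the preimage of \(G\) in \(B_n\). Then \(\psi\) lifts to \(B_G\). Given a
normal subgroup \(L\) of \(B_n\) contained in \(P_n\), consider the extension
\[
 1\longrightarrow P_n/L\longrightarrow B_G/L\longrightarrow G\longrightarrow1 .
\]
The homomorphism \(\psi\) lifts to \(B_G/L\).

If \(P_n/L\) is nilpotent and \(g\ge h+3\), then \(\varphi\) lifts by
Theorem~\ref{thm:cancellation}. This proves (i).

If \(P_n/L\) is finite and \(g\ge h\), compare \(\varphi\) with \(\psi\#e^{g-h}\). These
epimorphisms have the same genus and the same Schur class, and the second
lifts to \(B_G/L\). By Theorem~\ref{thm:turaev}, so does the first. This proves (ii).

The sharper bounds follow because \(h=2\) when \(G\) is not exceptional.
\end{proof}

\subsection{Free quotients}

An epimorphism from a surface group onto \(G\) is \emph{elementary} if it factors
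through a free group. An elementary epimorphism has Schur class zero. The
converse is false even for simple groups, but it becomes true modulo the lower
central series of the relation subgroup.

\begin{corollary}\label{cor:elementary}
Let \(G=F_d/R\) be a finite quotient of the free group of rank \(d\), and let
\(g\ge d+3\). Every epimorphism \(\pi_1\Sigma_g\to G\) with Schur class zero lifts to
\(F_d/\gamma_cR\) for every \(c\). In particular, for a finite simple group one may
take \(d=2\) and any \(g\ge5\).
\end{corollary}

\begin{proof}
Let \(a_1,\ldots,a_d\) be the images in \(G\) of a basis of \(F_d\), and put
\(\psi=(a_1,1)\#\cdots\#(a_d,1)\). This epimorphism has Schur class zero and lifts
to \(F_d\). Apply Theorem~\ref{thm:cancellation} with \(E=F_d/\gamma_cR\).
\end{proof}

\section{Questions and further directions}\label{sec:questions}

Question~\ref{q:petersen} remains open, even for regular coverings. The
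argument above leaves three more specific problems.

\begin{question}
Is every finite covering of a closed orientable surface nilpotently polynomial
and finitely polynomial?
\end{question}

By Lemma~\ref{lem:composite}, it suffices to consider primitive monodromy groups.
Our comparison requires a polynomial model whose genus does not exceed that
of the base. We have no such model when, for instance, an affine primitive
group needs \(2g\) generators.

\begin{question}
Does the monodromy of every regular covering of \(\Sigma_g\) lift to the
concordance group of \(n\)-strand string links, with permutations of the
endpoints allowed?
\end{question}

This is the necessary condition considered by Melikhov \cite{Melikhov}. Part~(i)
of the Main Theorem shows that, for \(g\ge7\), Milnor invariants of bounded length
cannot obstruct such a lift. The successive corrections in
Section~\ref{sec:cancellation} need not terminate in the concordance group.

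\begin{question}
Is there a characteristic finite simple quotient of a surface group which is
polynomial in some nontrivial transitive permutation representation? Is there
one which is not?
\end{question}

A negative example of genus at least four would give a quadratic equation
whose unknowns lie in prescribed cosets of \(P_n\), which is solvable in every
finite quotient of \(B_n\) but not in \(B_n\).

\begin{thebibliography}{99}

\bibitem{Bak}
A.~Bak, \emph{On modules with quadratic forms}, in Algebraic \(K\)-Theory and its
Geometric Applications, Lecture Notes in Math. 108, Springer, 1969.

\bibitem{Bass}
H.~Bass, \emph{\(K\)-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964).

\bibitem{Blau}
H.~I. Blau, \emph{A fixed-point theorem for central elements in quasisimple
groups}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem{DunfieldThurston}
N.~M. Dunfield and W.~P. Thurston, \emph{Finite covers of random 3-manifolds},
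Invent. Math. 166 (2006).

\bibitem{FunarLochak}
L.~Funar and P.~Lochak, \emph{Profinite completions of Burnside-type quotients of
surface groups}, Comm. Math. Phys. 360 (2018).

\bibitem{FunarPagotto}
L.~Funar and P.~G. Pagotto, \emph{Braided surfaces and their characteristic maps},
arXiv:2004.09174.

\bibitem{GuralnickKantor}
R.~M. Guralnick and W.~M. Kantor, \emph{Probabilistic generation of finite simple
groups}, J. Algebra 234 (2000).

\bibitem{HambletonKreck}
I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological
four-manifolds}, J. Reine Angew. Math. 443 (1993).

\bibitem{Hansen}
V.~L. Hansen, \emph{Braids and Coverings: Selected Topics}, London Math. Soc.
Student Texts 18, Cambridge Univ. Press, 1989.

\bibitem{Kunyavskii}
B.~Kunyavski\u\i, \emph{The Bogomolov multiplier of finite simple groups}, in
Cohomological and Geometric Approaches to Rationality Problems, Progr. Math.
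282, Birkh\"auser, 2010.

\bibitem{Livingston}
C.~Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985).

\bibitem{MKV}
B.~A. Magurn, W.~van der Kallen and L.~N. Vaserstein, \emph{Absolute stable rank
and Witt cancellation for noncommutative rings}, Invent. Math. 91 (1988).

\bibitem{Melikhov}
S.~A. Melikhov, \emph{Transverse fundamental group and projected embeddings},
Proc. Steklov Inst. Math. 290 (2015).

\bibitem{Petersen}
P.~Petersen, \emph{Fatness of covers}, J. Reine Angew. Math. 403 (1990).

\bibitem{Stallings}
J.~Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).

\bibitem{Turaev}
V.~Turaev, \emph{On certain enumeration problems in two-dimensional topology},
Math. Res. Lett. 16 (2009).

\bibitem{Zimmermann}
B.~Zimmermann, \emph{Surfaces and the second homology of a group}, Monatsh. Math.
104 (1987).

\end{thebibliography}

\end{document}
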